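\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\one}{\ensuremath{\mathbf{1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Decomposing digraphs into copies of a fixed oriented tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bar\'at--Thomassen theorem says that a graph of large edge-connectivity decomposes into copies of a given tree whenever its size permits. We prove an analogue for digraphs and arbitrary oriented trees $T$. If $D$ is Eulerian and its bipartite representation has large edge-connectivity in terms of $T$, then the obvious divisibility conditions are sufficient for a decomposition of $D$ into copies of $T$. Large arc-connectivity of $D$ itself is not enough. For digraphs that are not Eulerian, the same conclusion holds provided that a linear relaxation has a solution with some slack. The proof combines the recent strong thin tree theorem with rounding over two laminar families. We also show that the analogous statement for edge-coloured trees is false, already for a claw with three colours.
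\end{abstract}

\section{Introduction}

Given graphs or digraphs $H$ and $G$, we say that $G$ has an \textit{$H$-decomposition} if its edges or arcs can be partitioned into copies of $H$. The following theorem was conjectured by Bar\'at and Thomassen~\cite{BT} and proved by Bensmail, Harutyunyan, Le, Merker, and Thomass\'e~\cite{BHLMT}.

\begin{theorem}\emph{\cite{BHLMT}}\label{thm-BT}
Let $T$ be a tree with $m$ edges. Every simple graph whose size is a multiple of $m$, and whose edge-connectivity is large enough in terms of $T$, has a $T$-decomposition.
\end{theorem}

For stars this follows from Thomassen's theorem on orientations modulo $k$~\cite{weak3flow}, and for paths it is due to Botler, Mota, Oshiro, and Wakabayashi~\cite{paths}. The general proof has two steps. Merker~\cite{merker} constructed edge-colourings whose degrees satisfy certain equations, and deduced a decomposition into homomorphic copies of $T$. These copies were then turned into isomorphic ones in~\cite{BHLMT}.

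In this paper we settle the corresponding problem for digraphs: to find a connectivity condition under which divisibility guarantees a decomposition into copies of a given oriented tree. For large complete digraphs, divisibility is sufficient by a theorem of Wilson~\cite{wilson}. If every vertex of the tree is a source or a sink, then the problem is close to the bipartite case of Theorem~\ref{thm-BT}. We know of no earlier result for general oriented trees in sparse digraphs, nor of a published conjecture on what the right statement should be.

Let $T$ be an oriented tree with $m$ arcs, and let $\Lambda(T)$ be the subgroup of $\Z^2$ generated by the pairs $(d_T^+(t),d_T^-(t))$ for $t\in V(T)$. A digraph $D$ is \textit{$T$-divisible} if $m$ divides its number of arcs and $(d^+(v),d^-(v))\in\Lambda(T)$ for every $v\in V(D)$. This is clearly necessary for a $T$-decomposition. If one leaf of $T$ is a source and another is a sink, then $\Lambda(T)=\Z^2$, and only the number of arcs matters. If all leaves are sinks, then the condition on $v$ says that $d^+(v)$ is a multiple of the greatest common divisor of the outdegrees of $T$. The case where all leaves are sources is symmetric.

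The first guess, that divisibility suffices in digraphs of large arc-connectivity, is wrong even for regular digraphs and a tree with three arcs (see Section~6). Instead we measure connectivity in the \textit{bipartite representation} $B(D)$. This graph has two vertices $v^+$ and $v^-$ for each $v\in V(D)$, and an edge $u^+v^-$ for each arc $uv$ of $D$. Its connectivity was studied by Bang-Jensen, Bessy, Jackson, and Kriesell~\cite{antistrong} in their work on antistrong digraphs. We call $D$ \textit{Eulerian} if $d^+(v)=d^-(v)$ for all $v$. Throughout, $C$ denotes the absolute constant in Theorem~\ref{thm-thin} below.

\begin{theorem}\label{thm-eulerian}
Let $T$ be an oriented tree with $m$ arcs, and let $D$ be an Eulerian digraph such that $B(D)$ is $m(20C)^m$-edge-connected. Then $D$ has a $T$-decomposition if and only if $D$ is $T$-divisible.
\end{theorem}

Some balance between indegrees and outdegrees is needed here, but it does not have to be exact. The following notion is a directed and fractional version of the equitable colourings of~\cite{merker}.

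\begin{definition}\label{def-colouring}
A \textit{fractional $T$-colouring} of $D$ consists of numbers $x_a(e)\geq 0$ for $a\in A(T)$, $e\in A(D)$, and numbers $\nu_t(v)$ for $t\in V(T)$, $v\in V(D)$, such that
\begin{itemize}
\item $\sum_{a}x_a(e)=1$ for every arc $e$ of $D$, and
\item for every arc $a=st$ of $T$ and every $v\in V(D)$, the sum of $x_a$ over the arcs leaving $v$ is $\nu_s(v)$, and its sum over the arcs entering $v$ is $\nu_t(v)$.
\end{itemize}
If all these numbers are integers, we speak of a \textit{$T$-colouring}, and we say that $e$ has colour $a$ when $x_a(e)=1$.
\end{definition}

Every $T$-decomposition gives a $T$-colouring, in which $\nu_t(v)$ counts the copies where $v$ plays the role of $t$. So a fractional $T$-colouring is a second necessary condition. Our main theorem says that the two conditions are sufficient if the colouring has some slack on a highly edge-connected subgraph.

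\begin{theorem}\label{thm-main}
Let $T$ be an oriented tree with $m$ arcs, and let $0<\eta\leq 1$. Let $D$ be a $T$-divisible digraph with a fractional $T$-colouring. Suppose that the arcs $e$ satisfying $x_a(e)\geq\eta$ for all $a\in A(T)$ form a spanning $((20C)^m/\eta)$-edge-connected subgraph of $B(D)$. Then $D$ has a $T$-decomposition.
\end{theorem}

Theorem~\ref{thm-eulerian} is the case $\eta=1/m$, with $x_a(e)=1/m$ and $\nu_t(v)=d^+(v)/m$.

The difficulty in the directed setting comes from vertices of $T$ with both incoming and outgoing arcs. Such a vertex forces a degree at $v^+$ to be equal to a degree at $v^-$, and these two vertices may be far apart in $B(D)$. In~\cite{merker}, degrees are prescribed exactly on one side of a bipartite graph and modulo some number on the other side. Here we have to prescribe them exactly on both sides. We do so with the help of the strong thin tree theorem~\cite{thin}.

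Section~2 contains the tools we need. In Section~3 we derive Theorem~\ref{thm-main} from two statements, which are proved in Sections~4 and~5. Section~6 discusses the hypotheses of Theorem~\ref{thm-eulerian}. In Section~7 we show that the theorem has no analogue for trees whose edges have three colours.

\section{Methods}

All graphs and digraphs are finite and loopless. Digraphs have no parallel arcs, but may have two opposite arcs. We identify the arcs of $D$ with the edges of $B(D)$. For a graph $G$ and $X\subseteq V(G)$, let $d_G(X)$ be the number of edges with exactly one end in $X$. For real $k$, we call $G$ \textit{$k$-edge-connected} if $d_G(X)\geq k$ for all non-empty proper subsets $X$. For a function $g$ we write $g(X)=\sum_{v\in X}g(v)$.

A spanning subgraph $H$ of $G$ is \textit{$\varepsilon$-thin} in $G$ if $d_H(X)\leq\varepsilon\, d_G(X)$ for all $X$. The next theorem, the strong form of a conjecture of Goddyn, was proved in a recent preprint.

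\begin{theorem}\emph{\cite{thin}}\label{thm-thin}
There is a positive integer $C$ such that, for every $k\geq1$, every $k$-edge-connected graph with at least two vertices has a $(C/k)$-thin spanning tree.
\end{theorem}

This is the only deep result we use. Anari and Oveis Gharan~\cite{AO} had proved it with a power of $\log\log n$ in place of $C$, where $n$ is the number of vertices. With their theorem, our proof gives Theorems~\ref{thm-eulerian} and~\ref{thm-main} with the same replacement.

\begin{lemma}\label{lem-thinsub}
Let $q$ be a positive integer and $0<\varepsilon\leq 1/2$. Every $(2Cq/\varepsilon)$-edge-connected graph $G$ has a spanning $q$-edge-connected subgraph which is $\varepsilon$-thin in $G$.
\end{lemma}

\begin{proof}
We choose $q$ edge-disjoint $(\varepsilon/q)$-thin spanning trees one after another, and take their union. As long as fewer than $q$ trees have been chosen, the unused edges contain at least half of every cut. So they form a $(Cq/\varepsilon)$-edge-connected graph, and Theorem~\ref{thm-thin} provides the next tree.
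\end{proof}

Let $\tau$ be a rooted tree. A \textit{branch} of $\tau$ is a set consisting of a non-root vertex and all its descendants. The branches form a \textit{laminar} family, that is, any two of them are disjoint or nested.

\begin{lemma}\label{lem-branch}
Let $g:V(\tau)\to\R$ satisfy $g(V(\tau))=0$ and $|g(Y)|\leq b$ for every branch $Y$. Then $|g(X)|\leq b\,d_\tau(X)$ for every $X\subseteq V(\tau)$.
\end{lemma}

\begin{proof}
Up to an additive constant, the indicator function of $X$ is a signed sum of the indicator functions of $d_\tau(X)$ branches, one for each edge leaving $X$.
\end{proof}

The incidence matrix of the union of two laminar families is totally unimodular, see for example~\cite{schrijver}. This has the following well-known consequence.

\begin{lemma}\label{lem-laminar}
Let $\mathcal L_1$ and $\mathcal L_2$ be laminar families on a finite set $V$, and let $y:V\to\R$. There is $\hat y:V\to\Z$ such that $|\hat y(S)-y(S)|<1$ whenever $S\in\mathcal L_1\cup\mathcal L_2$, $|S|=1$, or $S=V$.
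\end{lemma}

Now let $B$ be a bipartite graph with classes $V^+$ and $V^-$. For $h:V(B)\to\R$ and $X\subseteq V(B)$, put
$$h[X]=h(X\cap V^+)-h(X\cap V^-).$$
If $w$ is a real function on a set of edges, then $\partial w(z)$ denotes the sum of $w$ over the edges at the vertex $z$. For a set of edges or a subgraph $F$, we write $\partial F$ for its degree function. An edge with both ends in $X$ contributes nothing to $\partial w[X]$, and an edge $e$ leaving $X$ contributes $\pm w(e)$. In particular, $\partial w[V(B)]=0$.

The next lemma consists of the feasibility theorem of Gale and Hoffman and the integrality theorem for flows (see~\cite{schrijver}), applied with all edges directed from $V^+$ to $V^-$. Thin trees were combined with Hoffman's theorem in a similar way in~\cite{ATSP}.

\begin{lemma}\label{lem-flow}
Let $L$ be a spanning subgraph of $B$.
\begin{enumerate}
\item[(a)] If $|h[X]|\leq\gamma\,d_L(X)$ for all $X\subseteq V(B)$, then $h=\partial w$ for some function $w:E(L)\to[-\gamma,\gamma]$.
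\item[(b)] If $w:E(L)\to[0,1]$ and $\partial w$ is integer-valued, then $\partial w=\partial F$ for some $F\subseteq E(L)$.
\end{enumerate}
\end{lemma}

Finally, we need the following form of the Lopsided Local Lemma.

\begin{theorem}\emph{\cite{ES}}\label{thm-LLL}
Let $\mathcal A$ be a finite family of events, and for each $A\in\mathcal A$ let $\Gamma(A)$ be a subfamily containing $A$. Suppose that for every $A\in\mathcal A$ we have $\sum_{A'\in\Gamma(A)}\Pr(A')\leq 1/4$, and $\Pr(A\cap Z)\leq\Pr(A)\Pr(Z)$ whenever $Z$ is an intersection of complements of events in $\mathcal A\setminus\Gamma(A)$. Then with positive probability no event of $\mathcal A$ occurs.
\end{theorem}

\section{Proof strategy for Theorem~\ref{thm-main}}

A $T$-colouring yields a decomposition into homomorphic copies of $T$, as in~\cite{merker}. If all the numbers $\nu_t(v)$ are large, then we can get isomorphic copies. For undirected bipartite graphs, a statement of this kind was proved in~\cite{BHLMT} with a bound exponential in $m$. We prove the directed version in Section~5.

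\begin{lemma}\label{lem-iso}
Let $T$ be an oriented tree with $m$ arcs. If $D$ has a $T$-colouring with $\nu_t(v)\geq16m^3$ for all $t$ and $v$, then $D$ has a $T$-decomposition.
\end{lemma}

It remains to round the given fractional $T$-colouring. We first round the numbers $\nu_t(v)$, and then look for a colouring of $B(D)$ with the resulting degrees. The rounding errors have to be small on every cut of $B(D)$. The following theorem, proved in Section~4, shows that it is enough to control them on the branches of a single spanning tree. It is important that this tree is chosen before the degrees are.

\begin{theorem}\label{thm-technical}
Let $m\geq2$ and $b\geq1$ be integers and $0<\eta\leq1$. Let $B$ be a bipartite graph, and let $x_1,\ldots,x_m:E(B)\to[0,1]$ satisfy $\sum_a x_a(e)=1$ for every edge $e$. Suppose that $B$ has a spanning $(m(b+m)(4C)^m/\eta)$-edge-connected subgraph $B_0$ on which every $x_a$ is at least $\eta$. Then $B$ has a rooted spanning tree $\tau$ with the following property.

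If $f_1,\ldots,f_m:V(B)\to\Z$ satisfy $\sum_a f_a=\partial B$ and, for every $a$,
\begin{itemize}
\item $(f_a-\partial x_a)[V(B)]=0$, and
\item $|(f_a-\partial x_a)[Y]|\leq b$ for every branch $Y$ of $\tau$,
\end{itemize}
then $E(B)$ has a partition $F_1,\ldots,F_m$ with $\partial F_a=f_a$ for every $a$.
\end{theorem}

When $B=B(D)$, the branches of $\tau$ define two laminar families on $V(D)$, one through the vertices $v^+$ and one through the vertices $v^-$. The next lemma rounds the numbers $\nu_t(v)$ with respect to both. It is the only place where $T$-divisibility is used.

\begin{lemma}\label{lem-roles}
Let $T$ be an oriented tree with $m\geq2$ arcs, and let $D$ be a $T$-divisible digraph with a fractional $T$-colouring $(x,\nu)$. Let $\mathcal L_1$ and $\mathcal L_2$ be laminar families on $V(D)$. Then there are functions $n_t:V(D)\to\Z$ for $t\in V(T)$ such that
\begin{enumerate}
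\item[(i)] $\sum_t n_t(v)\,d_T^+(t)=d^+(v)$ and $\sum_t n_t(v)\,d_T^-(t)=d^-(v)$ for every $v\in V(D)$,
\item[(ii)] $n_t(V(D))=\nu_t(V(D))$ for every $t$, and
\item[(iii)] $|n_t(S)-\nu_t(S)|\leq m^2$ for every $t$, whenever $S\in\mathcal L_1\cup\mathcal L_2$ or $|S|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M:\R^{V(T)}\to\R^2$ be the linear map sending the unit vector $\mathbf e_t$ to $(d_T^+(t),d_T^-(t))$. Write $\nu(v)$ for the vector with coordinates $\nu_t(v)$. Summing the equations of Definition~\ref{def-colouring} over all arcs of $T$ gives $M\nu(v)=(d^+(v),d^-(v))$.

For an arc $a=st$ of $T$, both $\nu_s(V(D))$ and $\nu_t(V(D))$ are equal to $\sum_e x_a(e)$. As $T$ is connected, all these sums have the same value $N$, and $mN=|A(D)|$. Thus $N$ is an integer and $\sum_v\nu(v)=N\one$, where $\one$ is the all-ones vector.

By $T$-divisibility, there are integer vectors $n^0(v)$ with $Mn^0(v)=M\nu(v)$. The integer vector $N\one-\sum_v n^0(v)$ lies in the kernel of $M$. After adding it to one of the vectors $n^0(v)$, we may assume that $\sum_v n^0(v)=N\one$.

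Choose a source $s_0$ of $T$ and a sink $t_0$ of $T$, and put $p=d_T^+(s_0)$ and $q=d_T^-(t_0)$. For each of the other $m-1$ vertices $u$ of $T$, let
$$z^u=pq\,\mathbf e_u-q\,d_T^+(u)\,\mathbf e_{s_0}-p\,d_T^-(u)\,\mathbf e_{t_0}.$$
These integer vectors are linearly independent and lie in the kernel of $M$. Since $M$ has rank~2, they form a basis of the kernel over $\R$. The outdegrees of $T$ sum to $m$, and so do the indegrees. Hence
\begin{align}\label{eq-basis}
\sum_u|z^u_t|\leq m^2\qquad\mbox{for every }t\in V(T).
\end{align}

Write $\nu(v)-n^0(v)=\sum_u y_u(v)z^u$ with real coefficients $y_u(v)$. The left-hand sides sum to zero over $v$, so $y_u(V(D))=0$ for every $u$. Apply Lemma~\ref{lem-laminar} to each $y_u$ separately, and define
$$n(v)=n^0(v)+\sum_u\hat y_u(v)z^u.$$
This is an integer vector with $Mn(v)=Mn^0(v)$, which is (i). The integer $\hat y_u(V(D))$ has absolute value less than 1, so it is zero, and (ii) follows. Finally, $n(v)-\nu(v)=\sum_u(\hat y_u(v)-y_u(v))z^u$, so (iii) follows from~\eqref{eq-basis}.
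\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume $m\geq2$. Let $B=B(D)$ and $b=2m^2$. Since $m(b+m)\leq3m^3\leq5^m$, Theorem~\ref{thm-technical} applies to the functions $x_a$, $a\in A(T)$, and gives a rooted spanning tree $\tau$ of $B$. For $Y\subseteq V(B)$, let $Y_1=\{v:v^+\in Y\}$ and $Y_2=\{v:v^-\in Y\}$. For $i\in\{1,2\}$, the sets $Y_i$ arising from the branches $Y$ of $\tau$ form a laminar family $\mathcal L_i$. Let $n_t$ be the functions given by Lemma~\ref{lem-roles} for these two families.

For an arc $a=st$ of $T$, define $f_a(v^+)=n_s(v)$ and $f_a(v^-)=n_t(v)$. By (i) we have $\sum_af_a=\partial B$. Moreover,
$$(f_a-\partial x_a)[Y]=(n_s-\nu_s)(Y_1)-(n_t-\nu_t)(Y_2).$$
This is zero for $Y=V(B)$ by (ii), and it has absolute value at most $2m^2=b$ for every branch $Y$ by (iii). So $E(B)$ has a partition into sets $F_a$ with $\partial F_a=f_a$. In other words, $D$ has a $T$-colouring with the numbers $n_t(v)$ in place of $\nu_t(v)$.

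Every vertex of $B$ is incident with at least $(20C)^m/\eta$ edges on which each $x_a$ is at least $\eta$. Hence $\nu_t(v)\geq(20C)^m$ for all $t$ and $v$. By (iii), we get $n_t(v)\geq20^m-m^2\geq16m^3$, and Lemma~\ref{lem-iso} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-technical}}

We begin with an approximate version, which holds for every spanning tree. The proof rounds one binary digit at a time, a standard device in discrepancy theory (see~\cite{LSV}).

\begin{lemma}\label{lem-approx}
Let $\tau$ be a rooted spanning tree of a bipartite graph $B$, and let $E'\subseteq E(B)$. Let $x_1,\ldots,x_m:E'\to[0,1]$ satisfy $\sum_a x_a(e)=1$ for all $e\in E'$. Then $E'$ has a partition $E_1,\ldots,E_m$ such that $|(\partial E_a-\partial x_a)[Y]|\leq m$ for every $a$ and every branch $Y$.
\end{lemma}

\begin{proof}
We first claim that for every $F\subseteq E(B)$ there is $\sigma:F\to\{-1,1\}$ such that $|\partial\sigma[Y]|\leq1$ for every branch $Y$. To see this, add to $F$ a new copy of some of the edges of $\tau$ so that all degrees become even. Orient the resulting multigraph so that every vertex has equal indegree and outdegree. Let $\sigma(e)=1$ if $e\in F$ is directed from $V^+$ to $V^-$, and $\sigma(e)=-1$ otherwise. Then $\partial\sigma[Y]$ is the number of arcs of $F$ leaving $Y$ minus the number entering $Y$. At most one of the added edges has exactly one end in $Y$, so the claim follows.

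For large $r$, we can perturb the functions $x_a$ so that all values are non-negative multiples of $2^{-r}$, they still sum to 1 on every edge, and each $x_a$ changes by at most 1 in total. Now do the following for $j=r,r-1,\ldots,1$. Suppose that all values are multiples of $2^{-j}$. For each edge $e$, the number of indices $a$ such that $2^jx_a(e)$ is odd is even. Split these indices into pairs. For $a<a'$, let $F_{aa'}$ be the set of edges at which $a$ and $a'$ are paired, and let $\sigma$ be given by the claim for $F_{aa'}$. On $F_{aa'}$, add $2^{-j}\sigma$ to $x_a$ and subtract it from $x_{a'}$.

After this step all values are non-negative multiples of $2^{-(j-1)}$, and they still sum to 1 on every edge. For each $a$ and each branch $Y$, the step changes $\partial x_a[Y]$ by at most $(m-1)2^{-j}$. At the end every $x_a$ is the indicator function of a set $E_a$, and the total change in $\partial x_a[Y]$ is at most $1+(m-1)\sum_{j\geq1}2^{-j}=m$.
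\end{proof}

To remove the remaining error, we reserve a subgraph $L_a$ for each colour $a<m$. Its edges will only be given the colours $a$ and $m$. We need one tree $\tau$ whose cuts are small compared with those of every $L_a$, and we obtain it from a nested sequence of thin subgraphs.

\begin{proof}[Proof of Theorem~\ref{thm-technical}]
For $1\leq a\leq m-1$, put $q_a=2C(b+m)(4C)^{m-1-a}$. Let $\varepsilon=\eta/(2m)$. The edge-connectivity of $B_0$ is at least $2Cq_1/\varepsilon$. So by Lemma~\ref{lem-thinsub}, $B_0$ has a spanning $q_1$-edge-connected subgraph $R_1$ which is $\varepsilon$-thin in $B_0$. Since $q_a=4Cq_{a+1}$, the same lemma gives spanning subgraphs
$$R_1\supseteq R_2\supseteq\cdots\supseteq R_{m-1}$$
such that $R_{a+1}$ is $q_{a+1}$-edge-connected and $\frac12$-thin in $R_a$. By Theorem~\ref{thm-thin}, $R_{m-1}$ has a $\frac1{2(b+m)}$-thin spanning tree $\tau$. Choose any root for $\tau$.

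Let $L_a=R_a-E(R_{a+1})$ for $a\leq m-2$, and let $L_{m-1}=R_{m-1}$. These graphs partition the edges of $R_1$. For $a\leq m-2$ we have $d_{L_a}(X)\geq d_{R_{a+1}}(X)\geq d_{R_{m-1}}(X)$. Therefore
\begin{align}\label{eq-dominate}
d_{L_a}(X)\geq2(b+m)\,d_\tau(X)\qquad\mbox{for all }a<m\mbox{ and }X\subseteq V(B).
\end{align}

Next we replace the functions $x_a$ by functions $x^*_a$ of a special form on $R_1$, without changing any $\partial x_a$. On the edges of $L_a$, let $x_a^*=x_m^*=\frac12$, and let the other functions be zero. Put $L_0=B_0-E(R_1)$. For $a<m$, let $h_a$ be obtained by applying $\partial$ to the restriction of $x_a-x_a^*$ to $E(R_1)$. As $R_1$ is $\varepsilon$-thin in $B_0$ and $\varepsilon\leq\frac12$, every $X\subseteq V(B)$ satisfies
$$|h_a[X]|\leq d_{R_1}(X)\leq2\varepsilon\,d_{L_0}(X)=\frac\eta m\,d_{L_0}(X).$$
By Lemma~\ref{lem-flow}(a), $h_a=\partial w_a$ for some $w_a:E(L_0)\to[-\eta/m,\eta/m]$. Let $w_m=-\sum_{a<m}w_a$, so that $|w_m|\leq\eta$. For every $a$, define $x_a^*=x_a+w_a$ on $L_0$ and $x_a^*=x_a$ outside $B_0$.

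The functions $x_a^*$ are non-negative, since $x_a\geq\eta$ on $L_0$, and they sum to 1 on every edge. By construction,
\begin{align}\label{eq-same}
\partial x_a^*=\partial x_a\qquad\mbox{for all }a<m.
\end{align}
Let $x_a'$ be the restriction of $x_a^*$ to $E'=E(B)\setminus E(R_1)$. Let $E_1,\ldots,E_m$ be the partition of $E'$ given by Lemma~\ref{lem-approx} for these functions and the tree $\tau$.

Now let $f_1,\ldots,f_m$ be as in the theorem, and fix $a<m$. By~\eqref{eq-same} we have $\partial x_a=\partial x_a'+\frac12\partial L_a$, and hence
$$g_a:=f_a-\partial E_a-\tfrac12\partial L_a=(f_a-\partial x_a)+(\partial x_a'-\partial E_a).$$
It follows that $g_a[V(B)]=0$ and $|g_a[Y]|\leq b+m$ for every branch $Y$. Apply Lemma~\ref{lem-branch} to the function equal to $g_a$ on $V^+$ and to $-g_a$ on $V^-$. Together with~\eqref{eq-dominate}, this gives
$$|g_a[X]|\leq(b+m)\,d_\tau(X)\leq\tfrac12\,d_{L_a}(X)\qquad\mbox{for all }X\subseteq V(B).$$
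By Lemma~\ref{lem-flow}(a), $g_a=\partial w$ for some $w:E(L_a)\to[-\frac12,\frac12]$. The function $w+\frac12$ takes values in $[0,1]$, and $\partial(w+\frac12)=f_a-\partial E_a$ is integer-valued. By Lemma~\ref{lem-flow}(b), there is $E_a'\subseteq E(L_a)$ with $\partial E_a'=f_a-\partial E_a$.

The sets $F_a=E_a\cup E_a'$ for $a<m$ are pairwise disjoint and satisfy $\partial F_a=f_a$. Let $F_m$ consist of all remaining edges. Then $\partial F_m=f_m$, because $\sum_af_a=\partial B$.
\end{proof}

\section{From colourings to isomorphic copies}

We join the arcs at each vertex by random bijections. The use of Theorem~\ref{thm-LLL} for random bijections follows Lu and Sz\'ekely~\cite{LS}.

\begin{proof}[Proof of Lemma~\ref{lem-iso}]
If an arc $uv$ of $D$ has colour $a=st$, we call $u$ its \textit{$s$-end} and $v$ its \textit{$t$-end}. Let $t\in V(T)$, let $a$ be an arc of $T$ incident with $t$, and let $v\in V(D)$. Exactly $\nu_t(v)$ arcs of colour $a$ have $v$ as their $t$-end. Let $\pi_{a,t,v}$ be a uniformly random bijection from these arcs to $\{1,\ldots,\nu_t(v)\}$. We choose all these bijections independently, and call their values \textit{slots}.

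Let $D^*$ be the digraph with vertices $(t,v,r)$, where $1\leq r\leq\nu_t(v)$, in which each arc $e=uv$ of colour $a=st$ is represented by an arc from $(s,u,\pi_{a,s,u}(e))$ to $(t,v,\pi_{a,t,v}(e))$. For every arc $a$ of $T$ at $t$, the vertex $(t,v,r)$ is incident with exactly one arc of colour $a$. Since $T$ is a tree, the first coordinate therefore maps every component of $D^*$ isomorphically onto $T$. We obtain a $T$-decomposition of $D$ provided that no component has two vertices with the same second coordinate.

As $D$ is loopless, such a repetition is witnessed by the following data:
\begin{itemize}
\item a path $t_0,\ldots,t_j$ in the underlying tree of $T$, with $j\geq2$ and arcs $a_1,\ldots,a_j$;
\item vertices $v_0,\ldots,v_j$ of $D$ with $v_0=v_j$, and arcs $e_1,\ldots,e_j$ of $D$, where $e_i$ has colour $a_i$, $t_{i-1}$-end $v_{i-1}$, and $t_i$-end $v_i$;
\item slots $r_1,\ldots,r_{j-1}$, where $1\leq r_i\leq\nu_{t_i}(v_i)$.
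\end{itemize}
For each choice of these data, up to reversal, we define a \textit{bad event} by the conditions
$$\pi_{a_i,t_i,v_i}(e_i)=r_i=\pi_{a_{i+1},t_i,v_i}(e_{i+1})\qquad(1\leq i\leq j-1).$$
The conditions involve $2(j-1)$ different bijections, so the event has probability $\prod_{i=1}^{j-1}\nu_{t_i}(v_i)^{-2}$. If $\pi(e)=r$ is one of the conditions, we say that the event \textit{uses} the pairs $(\pi,e)$ and $(\pi,r)$. A bad event $A$ uses at most $4m$ pairs. Let $\Gamma(A)$ consist of the bad events that use at least one of them.

We claim that the bad events using any given pair have total probability at most $1/(16m)$. First consider a pair $(\pi,e)$, where $e$ is an arc. There are at most $m^2$ choices for the path in $T$. Fix one, and let $h$ be the index such that $e$ has colour $a_h$, so $e_h=e$. Reversing the path if necessary, we may assume $h<j$. After summing over the slots, each sequence $e_1,\ldots,e_j$ contributes
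$$\prod_{i=1}^{j-1}\nu_{t_i}(v_i)^{-1}.$$
Choose the arcs in the order $e_{h-1},\ldots,e_1,e_{h+1},\ldots,e_{j-1}$. The number of options at each step cancels one factor of this product, and only the factor with $i=j-1$ is left. There is then at most one option for $e_j$, since its ends $v_{j-1}$ and $v_0$ and its direction are known. So each path contributes at most $1/(16m^3)$, which proves the claim for $(\pi,e)$.

A bad event involving $\pi$ uses exactly one arc and one slot of $\pi$. By symmetry, all slots of $\pi$ have the same total probability, and $\pi$ has as many slots as arcs. Hence the claim also holds for pairs $(\pi,r)$. It follows that $\sum_{A'\in\Gamma(A)}\Pr(A')\leq1/4$ for every bad event $A$.

Now let $Z$ be an intersection of complements of bad events outside $\Gamma(A)$. For each condition $\pi(e)=r$ of $A$, choose a slot $r'$ of $\pi$, and let $\tilde A$ be the event given by the conditions $\pi(e)=r'$. The events $\tilde A$ partition the probability space into $1/\Pr(A)$ parts. Exchanging the values $r$ and $r'$ in each of these bijections maps $A$ bijectively onto $\tilde A$. Every assignment created by this operation involves $(\pi,e)$ or $(\pi,r)$, so no bad event outside $\Gamma(A)$ starts to hold. Thus $\Pr(A\cap Z)\leq\Pr(\tilde A\cap Z)$. Summing over all $\tilde A$ gives $\Pr(A\cap Z)\leq\Pr(A)\Pr(Z)$.

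By Theorem~\ref{thm-LLL}, there is a choice of the bijections for which no bad event occurs.
\end{proof}

\section{The hypotheses of Theorem~\ref{thm-eulerian}}

The edge-connectivity of $B(D)$ cannot be replaced by the arc-connectivity of $D$, or even by its vertex-connectivity.

\begin{proposition}
Let $T$ be the oriented path with arcs $t_1t_2$, $t_2t_3$ and $t_4t_3$. For every $k$, there is a regular, strongly $k$-connected, $T$-divisible digraph with no $T$-decomposition.
\end{proposition}

\begin{proof}
Choose $s\geq k$ not divisible by 3. Take disjoint sets $V_i$ of size $s$ for $i\in\Z/3\Z$, and all arcs from $V_i$ to $V_{i+1}$. This digraph is $s$-regular and strongly $s$-connected. It is $T$-divisible, since it has $3s^2$ arcs and $\Lambda(T)=\Z^2$. Suppose that it has a $T$-decomposition, in which $y_i$ copies have $t_1$ in $V_i$. Counting the arcs leaving $V_i$ gives $y_i+2y_{i-1}=s^2$ for every $i$. The only solution is $y_i=s^2/3$, which is not an integer.
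\end{proof}

The word Eulerian cannot be dropped either. Let $k\geq2$, and take disjoint sets $X$, $Y$, $Z$ with $|X|=|Y|=n$ and $|Z|=k+1$, where $n$ is even and large. Include all arcs from $X$ to $Y$, and all arcs with at least one end in $Z$. The number of arcs is even, and the bipartite representation is $k$-edge-connected. A directed path of length 2 contains at most one of the $n^2$ arcs from $X$ to $Y$, and there are only $O(kn)$ other arcs. So there is no decomposition into such paths.

On the other hand, the connectivity hypothesis holds automatically in sufficiently dense digraphs. This gives a directed counterpart to a theorem of Yuster~\cite{yuster} on graphs of minimum degree at least $\lfloor n/2\rfloor$.

\begin{corollary}
Let $T$ be an oriented tree and let $n$ be large in terms of $T$. Every $T$-divisible Eulerian digraph $D$ on $n$ vertices with minimum outdegree $\delta>n/2$ has a $T$-decomposition.
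\end{corollary}

\begin{proof}
We show that $B(D)$ is $\delta$-edge-connected. Let $X$ be a non-empty set with $i$ vertices in $V^+$ and $j<\delta$ vertices in $V^-$. At least $i(\delta-j)+j\max\{0,\delta-i\}\geq\delta$ edges leave $X$. Since $|V^-|<2\delta$, one side of every cut is such a set.
\end{proof}

\section{Edge-coloured trees}

Wilson's theorem extends to edge-coloured graphs~\cite{LW}, and one may hope that Theorem~\ref{thm-eulerian} does too. For a star whose edges have different colours, a decomposition amounts to orienting the colour classes so that they all have the same outdegrees. For two colours, our method finds such orientations.

\begin{proposition}
Let $G_1$ and $G_2$ be $2C$-edge-connected graphs on the same vertex set $V$ with the same degree function $d$. Then they have orientations with the same outdegree function.
\end{proposition}

\begin{proof}
Let $\tau_i$ be a rooted $\frac12$-thin spanning tree of $G_i$. Apply Lemma~\ref{lem-laminar} to $y=d/2$ and the branches of $\tau_1$ and $\tau_2$. As $y(V)$ is an integer, we have $\hat y(V)=y(V)=|E(G_i)|$. By Lemma~\ref{lem-branch}, $\hat y(X)\geq y(X)-\frac12d_{G_i}(X)$ for every $X$. The right-hand side is the number of edges of $G_i$ inside $X$. By Hakimi's theorem (see~\cite{schrijver}), $G_i$ has an orientation with outdegree function $\hat y$.
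\end{proof}

With three colours we would need Lemma~\ref{lem-laminar} for three laminar families. This fails by the counterexample of Newman, Neiman, and Nikolov~\cite{NNN} to Beck's three permutations conjecture, and the failure carries over to decompositions. We need their construction with odd integer weights, and we include the proof for completeness.

For $i\in\Z/3\Z$, let $<_i$ be the lexicographic order on $\Omega_\ell=(\Z/3\Z)^\ell$ in which the digits are ordered $i,i+1,i+2$. For $\chi:\Omega_\ell\to\Z$, let $P_i(\chi)$ be the maximum of $\chi(I)$ over all initial segments $I$ of $<_i$, including $\emptyset$ and $\Omega_\ell$. Put $P(\chi)=P_0(\chi)+P_1(\chi)+P_2(\chi)$ and $\varphi(z)=\min\{z,2z\}$.

\begin{lemma}\emph{(cf.~\cite{NNN})}\label{lem-NNN}
If all values of $\chi$ are odd and $\Delta=\chi(\Omega_\ell)$, then $P(\chi)\geq\ell+2+\varphi(\Delta)$.
\end{lemma}

\begin{proof}
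For $\ell=0$ we have $P(\chi)=3\max\{\Delta,0\}$, and the bound holds because $\Delta\neq0$. For $\ell\geq1$, let $a_j$ be the sum of $\chi$ over the words with first digit $j$. All $a_j$ are odd. Considering initial segments that end among these words, we get by induction
$$P(\chi)\geq\ell+1+\varphi(a_j)+2a_{j-1}+a_{j+1}\qquad\mbox{for every }j.$$
So it suffices to find $j$ such that $c_j=\varphi(a_j)+2a_{j-1}+a_{j+1}-\varphi(\Delta)$ is positive.

Suppose $\Delta>0$. If $a_{j-1}$ and $a_j$ are both positive for some $j$, then $c_j=a_{j-1}>0$. Otherwise exactly one of the three sums is positive, say $a_{j-1}$, and $c_j=\Delta-a_{j+1}>0$.

Suppose $\Delta<0$. If $a_j$ and $a_{j+1}$ are both negative for some $j$, then $c_j=-a_{j+1}>0$. Otherwise exactly one of the sums is negative, say $a_{j+1}$, and $c_j=a_{j-1}-\Delta>0$.
\end{proof}

\begin{theorem}
For every $k$, there are three edge-disjoint $k$-edge-connected simple graphs $G_0,G_1,G_2$ on the same vertex set, all regular of the same degree, whose union has no decomposition into copies of $K_{1,3}$ containing one edge of each $G_i$.
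\end{theorem}

\begin{proof}
Let $r\geq k$ be a positive even integer, and put $s=3(r+1)$, $K=2s(r+1)$, and $\ell=5K$. Let $\Omega$ be obtained from $\Omega_\ell$ by adding one element, which comes last in all three orders. Note that $s$ is odd and $N=|\Omega|$ is even. The vertex set is $\Omega\times\Z/s\Z$.

To define $G_i$ for $i\in\{0,1,2\}$, list $\Omega$ as $\omega_1,\ldots,\omega_N$ in the order $<_i$, with indices modulo $N$. Join $(\omega_j,\alpha)$ to $(\omega_{j+1},\beta)$ if $\alpha+\beta\equiv i(r+1)+c\pmod s$, where $0\leq c\leq r-1$ for even $j$ and $0\leq c\leq r$ for odd $j$. The three graphs are edge-disjoint, simple, and $(2r+1)$-regular. For each $j$, any two consecutive values of $c$ give a cycle through all of $\{\omega_j,\omega_{j+1}\}\times\Z/s\Z$. There are $r/2$ edge-disjoint cycles of this kind, so $G_i$ is $r$-edge-connected.

Suppose that the decomposition exists, and let $n(v)$ be the number of stars with centre $v$. Directing all edges away from the centres gives orientations of $G_0,G_1,G_2$ with outdegree function $n$. For $\omega\in\Omega_\ell$, let
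$$\chi(\omega)=\sum_{\alpha\in\Z/s\Z}\bigl(2n(\omega,\alpha)-(2r+1)\bigr).$$
This is odd, since $s$ is odd. If $I\subseteq\Omega_\ell$ is an initial segment of $<_i$, then $\chi(I)$ is the number of arcs of $G_i$ leaving $I\times\Z/s\Z$ minus the number entering it. At most $K$ edges of $G_i$ have exactly one end in this set, so $|\chi(I)|\leq K$. Hence $P(\chi)\leq3K$ and $|\chi(\Omega_\ell)|\leq K$. Lemma~\ref{lem-NNN} now gives $3K\geq\ell+2-2K$, contradicting $\ell=5K$.
\end{proof}

These examples satisfy the natural divisibility conditions, and the linear relaxation has a positive solution in which each edge is directed half each way. So rounding a fractional solution, as in Theorem~\ref{thm-main}, is possible for oriented trees but not for edge-coloured trees in general.

\end{document}
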